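# The minimal lattice weight of a curve singularity and the number of moduli of its Cohen–Macaulay modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $w_0$ be the weight function of the lattice homology of a reduced complex curve germ, and put $k=-\min w_0$. Hof and Némethi proved that the germ has finite Cohen–Macaulay type if and only if $k\le1$. We extend this to every value of $k$: the number of moduli of rank one Cohen–Macaulay modules lies between $\lfloor k/2\rfloor$ and $\lfloor k^2/4\rfloor$, and both bounds are attained for every $k$. In multiplicity at most four the number is exactly $\lfloor k/2\rfloor$. For plane curves it is at most $2k$, and we give a closed formula for $k$. We also prove bounds in every rank, and characterize the germs, with any number of branches, whose ideals depend on at most two parameters.

## 1. Introduction

Let $C$ be a reduced complex-analytic curve germ with local ring $(R,\mathfrak m)$, multiplicity $e$, normalization $\bar R=\prod_{i=1}^r\mathbb C\{t_i\}$ and conductor ideal $\mathfrak c$. For $\ell\in\mathbb N^r$ let $B_\ell=\bar R/t^\ell\bar R$, which has dimension $|\ell|=\sum\ell_i$. Let $A_\ell$ be the image of $R$ in $B_\ell$. The weight function of Ágoston and Némethi [AN] is
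$$w_0(\ell)=2\dim A_\ell-|\ell|.$$
We put $k=k(C)=-\min w_0\ge 0$. This number is determined by the lattice homology of $C$.

Let $X_n$ be the variety of $R$-submodules $M\subseteq\bar R^n$ with $\bar RM=\bar R^n$. They all contain $\mathfrak c\bar R^n$. The orbits of $GL_n(\bar R/\mathfrak c)$ on $X_n$ are the isomorphism classes of maximal Cohen–Macaulay (CM) modules of rank $n$ on every branch. Following Drozd and Greuel [DG1], their *number of parameters* is
$$\operatorname{par}_n(C)=\max_i\big(\dim X_n^{(i)}-i\big),$$
where $X_n^{(i)}$ is the union of the $i$-dimensional orbits. We write $\operatorname{par}=\operatorname{par}_1$.

### Previous results

- By Drozd and Roiter [DR], $C$ has finite CM type if and only if $\operatorname{par}(C)=0$. See also [GK].
- Hof and Némethi [HN, Theorems 1 and 2] proved that $C$ has finite CM type if and only if $k\le1$. They characterized tameness by $k=2$ together with further conditions. For $k\ge3$ their theorems say only that $C$ is wild.
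- Schappert [S] and Drozd–Greuel [DG2] classified the germs with $\operatorname{par}\le1$.
- Drozd and Skuratovskii computed $\operatorname{par}$ in multiplicity three [DS1]. They classified the *irreducible* germs with $\operatorname{par}\le2$ in [DS2], leaving the case of several branches open.
- Némethi and Schefler [NS, Problem 15.2.21] ask, among other things, for a description of $\min w_0$ by classical invariants.

### New results

**Theorem A.** *For every reduced curve germ,*
$$\lfloor k/2\rfloor\le\operatorname{par}(C)\le\lfloor k^2/4\rfloor .$$
*For every $k$, each bound is attained by some germ.*

In particular $\operatorname{par}(C)=0$ if and only if $k\le1$. In view of [DR], this special case is the Hof–Némethi criterion.

**Theorem B.** *If $e\le4$, then $\operatorname{par}(C)=\lfloor k/2\rfloor$. For all $e\ge3$,*
$$\operatorname{par}(C)\le\frac k4(e-2)\quad(e\text{ even}),\qquad \operatorname{par}(C)\le\frac k4\Big(e-2+\frac1{e-2}\Big)\quad(e\text{ odd}).$$
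*For each even $e\ge4$, equality holds for germs with arbitrarily large $k$.*

**Theorem C.** *Let $C$ be a plane curve germ, with multiplicities $m_p$ at its infinitely near points, the origin included. Then*
$$k=\sum_p\Big\lfloor\frac{(m_p-1)^2}4\Big\rfloor,\qquad \lfloor k/2\rfloor\le\operatorname{par}(C)\le\sum_p\binom{m_p-1}2\le2k .$$
*The constants $1/2$ and $2$ are optimal.*

**Theorem D.** *For every reduced curve germ and every $n\ge1$,*
$$n\lfloor k/2\rfloor\le\operatorname{par}_n(C)\le n^2(k^2/4+k).$$
*For every $k$ there is a germ with $\operatorname{par}_n\ge n^2(k^2/4-1)$ for all $n$.*

Let $C'$ be the blow-up of $C$ at its closed point. It is a multigerm. The definitions of $k$ and $\operatorname{par}$ apply to multigerms, and both are additive over the points.

**Theorem E.** *A reduced curve germ has $\operatorname{par}(C)\le2$ if and only if $k(C)\le5$ and either $e\le4$, or $e=5$ and $k(C')\le1$. In particular, a plane curve germ has $\operatorname{par}(C)\le2$ if and only if $k\le5$.*

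Theorem E removes the one-branch restriction of [DS2] over $\mathbb C$. The formula in Theorem C answers the question on $\min w_0$ in [NS] for plane curves. For one branch, that formula also follows from Bodnár and Némethi's description of the semigroup counting function by the multiplicity sequence [BN].

The proofs use no classification of singularities or modules. The main idea is to choose a general element of a module and a general element of its dual, as in the proofs of Clifford's and Martens' theorems. This places the module inside a quadratic space of dimension at most $k$, whose form is a version of Rosenlicht's residue pairing.

### Conventions

For an algebraic group $G$ acting on a variety $X$, define the modality $\operatorname{mod}(G,X)$ by the formula used for $\operatorname{par}_n$. It is the maximum of the modalities of the pieces of any finite invariant constructible partition. We use three further standard facts.

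**(M1)** $\operatorname{mod}(G,X)=\dim\{(u,\xi):u\in X,\ \xi\in\operatorname{Lie}G_u\}-\dim G$.

**(M2)** For an equivariant constructible map $\pi:X\to Y$,
$$\operatorname{mod}(G,X)\le\operatorname{mod}(G,Y)+\max_y\operatorname{mod}(G_y,\pi^{-1}(y)).$$

**(M3)** If a constructible set $T\subseteq X$ meets every orbit in dimension at most $d$, then $\operatorname{mod}(G,X)\ge\dim T-d$. Equality holds for some $T$ with $d=0$.

Here (M1) is immediate from the definition, (M2) follows from (M1), and (M3) follows from Rosenlicht's theorem on generic quotients.

Throughout, fix $x\in\mathfrak m$ with $x\bar R=\mathfrak m\bar R=t^m\bar R$, where $m\in\mathbb N^r$. Then $|m|=e$, and $\dim M/xM=e$ for all $M\in X_1$. The ring of $C'$ is $R'=R[\mathfrak m/x]$, and $\mathfrak mR'=xR'$. The annihilator of a subspace $V$ in the dual space is denoted by $V^0$.

## 2. A quadratic space, and the proof of Theorem A

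Fix $\ell\ne0$ and write $A=A_\ell$, $B=B_\ell$ and $\kappa=-w_0(\ell)\le k$. Let $X(\ell)\subseteq X_1$ consist of the modules whose largest $\bar R$-submodule is $t^\ell\bar R$. Let $\operatorname{par}(\ell)$ be its modality. Finitely many of these sets, together with the point $\bar R$, partition $X_1$. So it suffices to study the numbers $\operatorname{par}(\ell)$.

Call $\rho\in B^*$ *nondegenerate* if the symmetric form $(a,b)\mapsto\rho(ab)$ is nondegenerate. Equivalently, $\rho$ vanishes on no minimal ideal of $B$. The algebra $B$ has finitely many maximal ideals and finitely many minimal ideals. Hence $X(\ell)$ is identified with the set of $A$-submodules $V\subseteq B$ that contain a unit and are annihilated by a nondegenerate functional. The group acts through $B^\times$.

Let $\Omega$ be the open set of nondegenerate elements of $A^0$. Call $\ell$ *admissible* if $\Omega\neq\emptyset$. This is equivalent to $X(\ell)\ne\emptyset$, and also to $A$ containing no minimal ideal of $B$. In terms of weights, with $\varepsilon_i$ the standard basis vectors, it says
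$$w_0(\ell-\varepsilon_i)=w_0(\ell)+1\quad\text{whenever }\ell_i>0. \tag{1}$$
Adjacent lattice points have weights differing by $\pm1$. Thus every nonzero point at which $w_0$ attains its minimum is admissible.

For $\rho\in\Omega$, let $\perp$ denote orthogonality for the form $\rho(ab)$. Since $A$ is a ring, $A\subseteq A^\perp$. Put
$$N_\rho=A^\perp/A .$$
This is an $A$-module of dimension $|\ell|-2\dim A=\kappa$. It carries a nondegenerate symmetric form for which $A$ acts by self-adjoint operators. Define
$$Z_\rho=\{(V/A,\ b+A):\ A\subseteq V\subseteq A^\perp,\ AV=V,\ b\in B,\ bV\subseteq V\}.$$
These are the fibres of a variety $Z\to\Omega$.

**Proposition 1.** *If $\ell$ is admissible, then $\operatorname{par}(\ell)=\dim Z-\dim\Omega$. In particular,*
$$\min_\rho\dim Z_\rho\le\operatorname{par}(\ell)\le\max_\rho\dim Z_\rho .$$

*Proof.* By (M1), the pairs $(V,b)\in X(\ell)\times B$ with $bV\subseteq V$ form a variety of dimension $\operatorname{par}(\ell)+|\ell|$. Add the choice of a unit $u\in V$ and a nondegenerate $\rho\in V^0$. Since $\dim V+\dim V^0=|\ell|$, the resulting variety $Q$ has dimension $\operatorname{par}(\ell)+2|\ell|$.

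Let $Q_1\subseteq Q$ be the locus $u=1$. The map
$$(V,b,u,\rho)\mapsto\big(u,\ (u^{-1}V,\ b,\ 1,\ \rho(u\,\cdot))\big)$$
is an isomorphism $Q\cong B^\times\times Q_1$. Hence $\dim Q_1=\operatorname{par}(\ell)+|\ell|$.

For an $A$-module $V$, the conditions $1\in V$ and $\rho(V)=0$ say exactly that $A\subseteq V\subseteq A^\perp$. So $Z$ is obtained from $Q_1$ by taking $b$ modulo $A$. Finally, $\dim\Omega=|\ell|-\dim A$. ∎

**Proposition 2.** *If $\ell$ is admissible, then $\lfloor\kappa/2\rfloor\le\operatorname{par}(\ell)\le\lfloor\kappa^2/4\rfloor$.*

*Proof.* We prove both bounds for $\dim Z_\rho$, for every $\rho\in\Omega$.

*Upper bound.* If $bV\subseteq V$, then $b=b\cdot1\in V$ and $\rho(bV)=0$. Therefore
$$(U,v)\in Z_\rho\ \Longrightarrow\ v\in U\cap U^\perp. \tag{2}$$
Consider all pairs consisting of a subspace $U\subseteq N_\rho$ and a vector $v\in U\cap U^\perp$. Those with $v=0$ form Grassmannians, of dimension at most $\lfloor\kappa^2/4\rfloor$. If $v\ne0$, then $v$ is isotropic and $U/\mathbb Cv$ is a subspace of $v^\perp/\mathbb Cv$. These pairs form a set of dimension at most
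$$(\kappa-1)+\lfloor(\kappa-2)^2/4\rfloor=\lfloor\kappa^2/4\rfloor .$$

*Lower bound.* Put $J^+=t^{\lceil\ell/2\rceil}B$ and $J^-=t^{\lfloor\ell/2\rfloor}B$, rounding in each coordinate. Then
$$\mathfrak mJ^-\subseteq J^+\subseteq J^-,\qquad J^+J^-=0,\qquad (J^+)^\perp=J^-.$$
Let $V^\pm=A+(J^\pm\cap A^\perp)$. By the modular law,
$$(V^+)^\perp=A^\perp\cap(J^-+A)=V^-.$$
So $\kappa=2j+d$, where $j=\dim V^+/A$ and $d=\dim V^-/V^+$.

Since $\mathfrak mV^-\subseteq V^+$, every subspace $V$ between $V^+$ and $V^-$ is an $A$-module. For $b\in J^+\cap A^\perp$ we have
$$bV\subseteq bA+bJ^-=bA\subseteq V.$$
Thus $(V/A,v)\in Z_\rho$ for all such $V$ and all $v\in V^+/A$. Hence
$$\dim Z_\rho\ge j+\lfloor d^2/4\rfloor\ge j+\lfloor d/2\rfloor=\lfloor\kappa/2\rfloor.\qquad∎$$

The inequalities of Theorem A follow. For the upper bound, use $\kappa\le k$ for every $\ell$. For the lower bound, which is trivial if $k=0$, take a point where $w_0$ is minimal. Sharpness is proved at the end of the next section.

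## 3. The role of the multiplicity

**Lemma 3.** *If $\ell$ is admissible, then $\dim A^0/xA^0\le e-1$, and $x$ has at most $e-2$ Jordan blocks on $N_\rho$.*

*Proof.* We have $\dim B/xB\le e$ and $1\notin xB$. So $x$ has at most $e-1$ blocks on $B/A$, and hence on its dual $A^0$. The map $b\mapsto b\rho$ identifies $N_\rho$ with $A^0/A\rho$. Since $\rho$ generates the $B$-module $B^*$, it does not lie in $\mathfrak mA^0$, which contains $xA^0$. ∎

In particular, $k=0$ if $e\le2$.

Let $N$ be a finite-dimensional space with a nondegenerate symmetric form $\beta$ and a self-adjoint operator $x$. Put
$$I(N)=\{(U,v):\ U\subseteq N\text{ an $x$-stable subspace},\ v\in U\cap U^\perp\}.$$
By (2), $Z_\rho\subseteq I(N_\rho)$.

Up to isomorphism, $I(N)$ depends only on the $\mathbb C[x]$-module $N$. Indeed, any other such form is $\beta(Tu,v)$, with $T$ invertible, self-adjoint and commuting with $x$. If $S$ is a square root of $T$ that is a polynomial in $T$, then $\beta(Tu,v)=\beta(Su,Sv)$.

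For $s\ge1$, put $\phi(s)=s^2/4$ if $s$ is even and $\phi(s)=(s^2+1)/4$ if $s$ is odd.

**Lemma 4.** *If $x$ is nilpotent with at most $s$ Jordan blocks, then*
$$\dim I(N)\le\frac{\phi(s)}s\dim N.$$

*Proof. Step 1: $N=D^s$ with $D=\mathbb C[x]/(x^a)$.* The symmetric forms making $x$ self-adjoint correspond to symmetric $D$-bilinear forms $N\times N\to D$, by taking the coefficient of $x^{a-1}$. Let $\mathcal S$ be the vector space of these $D$-bilinear forms. Consider the triples $(\beta,U,v)$ with $\beta\in\mathcal S$ nondegenerate, $U$ a submodule, $v\in U$ and $\beta(v,U)=0$. By the remark above, they form a variety of dimension $\dim\mathcal S+\dim I(N)$. We count them by choosing $U$ and $v$ first.

In a suitable basis, $U=\bigoplus x^{b_i}D$ with $0\le b_1\le\dots\le b_s\le a$. The submodules of this type form a $GL_s(D)$-orbit of dimension $\sum_{i<j}(b_j-b_i)$.

Write $v=x^bv_0$, where $0\le b\le a$ and $v_0$ is part of a basis. For fixed $b$, the vector $v$ varies in $U\cap x^bN$, which has dimension $\sum_i(a-\max(b,b_i))$.

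The map $\mathcal S\to\operatorname{Hom}_D(N,D)$, $\beta\mapsto\beta(v_0,\cdot)$, is surjective, and $D$ is self-injective. So the condition $\beta(v,U)=0$ on $\beta$ has codimension
$$\dim x^bU=\sum_i\max(a-b-b_i,0).$$
Now
$$a-\max(b,b_i)-\max(a-b-b_i,0)\le\min(b_i,a-b_i).$$
With $c_i=2i-s-1$, we obtain
$$\dim I(N)\le\max_{(b_i)}\sum_i\big(c_ib_i+\min(b_i,a-b_i)\big).$$
The $i$th term is at most $c_ia$, $a/2$ or $0$, according as $c_i$ is positive, zero or negative. The positive $c_i$ sum to $\lfloor s^2/4\rfloor$, and $c_i=0$ occurs only for odd $s$. Hence $\dim I(N)\le a\phi(s)$.

*Step 2: the general case.* Write $N=\bigoplus_{i\in\mathbb Z/s}\mathbb C[x]/(x^{a_i})$ with $a_i\ge0$, and let $a=\sum a_i=\dim N$. We may assume $a>0$. For $\tau\in\mathbb C$ put
$$f_{i,\tau}=\prod_{j=1}^s(x-j\tau)^{a_{i+j}},\qquad N(\tau)=\bigoplus_i\mathbb C[x]/(f_{i,\tau}).$$
Each $f_{i,\tau}$ is monic of degree $a$. Pair two elements of the $i$th summand by the coefficient of $x^{a-1}$ in the remainder of their product modulo $f_{i,\tau}$. This gives an algebraic family of nondegenerate symmetric forms for which $x$ is self-adjoint.

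For $\tau\ne0$, the $s$ generalized eigenspaces of $x$ are mutually orthogonal. Each is isomorphic to $N$ after translating $x$. So $\dim I(N(\tau))=s\dim I(N)$. On the other hand, $N(0)=(\mathbb C[x]/(x^a))^s$.

The function $\dim I(N(\tau))$ is upper semicontinuous. Indeed, replacing each vector space $U\cap U^\perp$ by its projective completion preserves dimensions and makes the family projective. By Step 1,
$$s\dim I(N)\le\dim I(N(0))\le a\phi(s).\qquad∎$$

**Proof of Theorem B, and of sharpness in Theorem A.** For $e\ge3$, Proposition 1 and Lemmas 3 and 4 give
$$\operatorname{par}(C)\le k\,\frac{\phi(e-2)}{e-2}.$$
This is the stated bound. For $e=3,4$ it equals $k/2$, and for $e\le2$ we have $k=0$. So the inequalities of Theorem A give $\operatorname{par}(C)=\lfloor k/2\rfloor$ whenever $e\le4$.

For $e\ge2$ and $a\ge1$, let $C_{e,a}$ be the germ with
$$\bar R=\mathbb C\{x\}^e,\qquad R=\mathbb C\{x\}\cdot 1+x^a\bar R .$$
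If all $\ell_i\le a$, then $\dim A_\ell=\max\ell_i$. Increasing a coordinate beyond $a$ increases $w_0$. Hence $k=a(e-2)$, attained at $\ell=(a,\dots,a)$.

At this point $N_\rho$ has dimension $a(e-2)$, is killed by $x^a$, and has at most $e-2$ blocks. It is therefore free of rank $e-2$ over $A=\mathbb C[x]/(x^a)$. Its free summands of rank $\lfloor(e-2)/2\rfloor$, with $v=0$, show that
$$\operatorname{par}(C_{e,a})\ge a\lfloor(e-2)^2/4\rfloor .$$
For even $e$ this gives equality in Theorem B. The germ $C_{k+2,1}$, the union of $k+2$ coordinate axes, attains the upper bound in Theorem A. For $k\ge1$, the germ $C_{3,k}$ attains the lower bound. ∎

## 4. Plane curves: proof of Theorem C

Write $\mathfrak m=(x,y)$ and $z=y/x$, so that $R'=R[z]$.

### The formula for $k$

Let $\ell\neq0$, and let $\mathfrak a$ be the kernel of $\mathbb C\{x,y\}\to B_\ell$. It is defined by valuative inequalities, so it is integrally closed. Let $\nu_p$ be its multiplicities at its infinitely near base points. The Hoskin–Deligne formula [HS, §14.5] states that its colength is
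$$\dim A_\ell=\sum_p\binom{\nu_p+1}2 .$$
By Noether's formula, a general element of $\mathfrak a$ has intersection number $\sum\nu_pm_p$ with $C$, where $m_p=0$ at points not on $C$. This number is at least $|\ell|$. Hence
$$-w_0(\ell)\le\sum_p\nu_p(m_p-1-\nu_p)\le\sum_p\lfloor(m_p-1)^2/4\rfloor .$$

Conversely, $\mathfrak m^\nu\subseteq x^\nu R'$ and $\dim R/\mathfrak m^\nu\le\binom{\nu+1}2$ for every $\nu\ge0$. Therefore
$$w_0^C(\nu m+\ell')\le\nu(\nu+1)-\nu e+w_0^{C'}(\ell')\qquad(\ell'\in\mathbb N^r).$$
Taking $\nu=\lfloor(e-1)/2\rfloor$ gives $k(C)\ge\lfloor(e-1)^2/4\rfloor+k(C')$. Induction along the resolution proves the formula.

### The upper bound

We have $\binom{m_p-1}2\le2\lfloor(m_p-1)^2/4\rfloor$. So, by induction, it suffices to prove
$$\operatorname{par}(C)\le\operatorname{par}(C')+\binom{e-1}2. \tag{3}$$
As in the sandwich method of [DG2], we study the map $M\mapsto R'M$. Fix a module $L$ in its image. For $M$ with $R'M=L$, put
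$$M_i=M+zM+\dots+z^iM .$$
Let $q$ be minimal with $M_q=L$. Put $d_i=\dim M_i/M_{i-1}$ for $i\ge1$, and $d_0=e$. We fix $q$ and these numbers, and reconstruct the chain from the top.

Given $M_i$, the subspace $K_i=\{u\in M_i:zu\in M_i\}$ has codimension $d_{i+1}$ in $M_i$. We must have
$$xM_i\subseteq M_{i-1}\subseteq K_i .$$
Any subspace in this range is stable under $x$ and $y=xz$, so it is an $R$-module. The remaining condition, $M_{i-1}+zM_{i-1}=M_i$, is open. Thus $M_{i-1}$ varies in an open subset of a Grassmannian of dimension $(d_i-d_{i+1})(e-d_i)$.

Put $b_i=d_i-d_{i+1}\ge0$ for $0\le i\le q$, so that $\sum b_i=e$. The modules $M$ with the given data form a tower of open subsets of Grassmann bundles. If it is nonempty, its dimension is
$$\sum_{i<j}b_ib_j=\binom e2-\sum_i\binom{b_i}2\le\binom e2-\sum_i(b_i-1)=\binom{e-1}2+q. \tag{4}$$

No polynomial in $z$ of degree $i$, with $1\le i\le q$, preserves $M$, since otherwise $M_i=M_{i-1}$. All such polynomials preserve $L$. So the orbit of $M$ under the stabilizer of $L$ has dimension at least $q$. By (4), the fibre over $L$ has modality at most $\binom{e-1}2$. Now (M2) gives (3).

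### Optimality

For $a\ge1$, the curve $y^3=x^{3a+1}$ has $k=a$. By Theorem B it has $\operatorname{par}=\lfloor k/2\rfloor$.

For the upper constant, take $R=\mathbb C\{t^e,t^{e+1}\}$ with $e=n^2$. Then $z=t$, $R'=\bar R$ and $k\le n^4/4$. Consider the monomial module
$$M=\sum_{a=0}^{n-1}Rt^{an}.$$
Its exponents in $[je,(j+1)e)$ are those congruent to one of $0,\dots,j$ modulo $n$. So $q=n-1$, $d_i=n(n-i)$, and all $b_i$ equal $n$.

By (4), the modules with these data form a variety of dimension $n^2\binom n2$. They all contain $x^{n-1}\bar R$, so their orbits have dimension at most $n^3$. Thus $\operatorname{par}(C)\ge(n^4-3n^3)/2$, and $\operatorname{par}(C)/k\to2$ as $n\to\infty$. ∎

## 5. Higher rank: proof of Theorem D

**Lemma 5.** *Let $W$ be a finite-length $\bar R$-module generated by $n$ elements. Let $V$ be an $R$-submodule with $\bar RV=W$. Then $n$ general elements of $V$ generate $W$ over $\bar R$, and*
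$$2\dim V\ge\dim W-nk .$$

*Proof.* For each maximal ideal $\mathfrak n$ of $\bar R$, the space $V$ surjects onto $W/\mathfrak nW$. The first assertion follows from Nakayama's lemma.

Choose generators $u_1,\dots,u_n\in V$ and put $W_a=\sum_{b\le a}\bar Ru_b$. Each $W_a/W_{a-1}$ is isomorphic to some $B_\ell$, with $u_a$ corresponding to $1$. The image of $V\cap W_a$ contains $A_\ell$, and $2\dim A_\ell\ge|\ell|-k$. Sum over $a$. ∎

**The upper bound.** Send $M\in X_n$ to its largest $\bar R$-submodule $\Lambda$. By the elementary divisor theorem, the possible $\Lambda$ form finitely many orbits. The stabilizer of $\Lambda$ surjects onto $\operatorname{Aut}_{\bar R}(W)$, where $W=\bar R^n/\Lambda$.

By (M2), it suffices to bound the modality of $\operatorname{Aut}_{\bar R}(W)$ on the variety $X_W$ of $R$-submodules $V\subseteq W$ with
$$\bar RV=W,\qquad\bar RV^0=W^*.$$
Note that $W^*\cong W$, and that $W^*\otimes_{\bar R}W$ is dual to $\operatorname{End}_{\bar R}(W)$. Put $d=\dim W$ and $g=\dim\operatorname{End}_{\bar R}(W)$.

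*Orbits.* An endomorphism preserves $V$ exactly when it annihilates the image of $V^0\otimes V$ in $W^*\otimes_{\bar R}W$. So the orbit of $V$ has the dimension of this image. The image is an $R$-submodule that generates an $\bar R$-module with $n^2$ generators. By Lemma 5,
$$\dim(\text{orbit of }V)\ge(g-n^2k)/2. \tag{5}$$

*The dimension of $X_W$.* Let $Y$ consist of the pairs $(u,\rho)\in W^n\times(W^*)^n$ of $\bar R$-generating tuples that satisfy
$$\sum_{a,b}\rho_a(P_{ab}u_b)=0\qquad\text{for all }P\in\operatorname{Mat}_n(R).$$
The differentials of these equations at $(u,\rho)$ form the space $\theta(\operatorname{Mat}_n(R))$, where $\theta$ is the $\bar R$-linear map
$$\theta:\operatorname{Mat}_n(\bar R)\to(W^*)^n\oplus W^n,\qquad P\mapsto\Big(\big(\textstyle\sum_aP_{ab}\rho_a\big)_b,\ \big(\sum_bP_{ab}u_b\big)_a\Big).$$
The kernels of the two components of $\theta$ each have colength $nd$. The quotient by their sum is $W^*\otimes_{\bar R}W$. Hence $\dim\operatorname{im}\theta=2nd-g$. By Lemma 5, the Jacobian rank is at least $(2nd-g-n^2k)/2$ at every point of $Y$. Therefore
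$$\dim Y\le nd+(g+n^2k)/2 .$$

Now consider the triples $(V,u,\rho)$ with $V\in X_W$ and with generating tuples $u\in V^n$, $\rho\in(V^0)^n$. They form a variety of dimension $\dim X_W+nd$, which maps to $Y$. For fixed $(u,\rho)$ we have
$$\sum_b Ru_b\subseteq V\subseteq\Big(\sum_a R\rho_a\Big)^0 .$$
By Lemma 5, the dimensions of the outer terms differ by at most $nk$. So the fibres have dimension at most $n^2k^2/4$, and
$$\dim X_W\le(g+n^2k)/2+n^2k^2/4 .$$
Subtracting (5) gives $\operatorname{par}_n\le n^2(k^2/4+k)$.

**The lower bounds.** By Theorem A and (M3), there is a set $T\subseteq X_1$ of dimension at least $\lfloor k/2\rfloor$ that meets each orbit in a finite set. Direct sums embed $T^n$ in $X_n$. By the Krull–Schmidt theorem, the image again meets each orbit in a finite set. Hence $\operatorname{par}_n\ge n\lfloor k/2\rfloor$.

For the union of $e=k+2$ coordinate axes, a general subspace of dimension $\lfloor ne/2\rfloor$ in $(\bar R/\mathfrak m)^n$ defines a point of $X_n$. The group has dimension $n^2e$, and scalars act trivially. So
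$$\operatorname{par}_n\ge\lfloor n^2e^2/4\rfloor-n^2e+1\ge n^2(k^2/4-1).\qquad∎$$

## 6. At most two parameters: proof of Theorem E

We need a small refinement of Lemma 4.

**Lemma 6.** *Suppose that $\kappa=\dim N$ is $4$ or $5$, and that $x$ is nilpotent with at most three Jordan blocks. Then $\dim I(N)\le\kappa-2$.*

*Proof.* Replacing $U$ by $U^\perp$, we may assume $\dim U\le2$. We must show that the stable subspaces with $\dim(U\cap U^\perp)=j$ depend on at most $\kappa-2-j$ parameters.

Subspaces of $\ker x$ depend on at most two parameters. Any other stable plane equals $\langle u,xu\rangle$ for a general one of its vectors $u$, so these planes depend on at most $\kappa-2$ parameters. This settles $j=0$.

If $j\ge1$, then $U\cap U^\perp$ contains an isotropic line $P\subseteq\ker x$. Such lines depend on at most one parameter, because $\dim\ker x\le3$ and $N$ has no totally isotropic subspace of dimension three. This settles $\dim U=1$.

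If $\dim U=2$, then $U/P$ is a line in the kernel of $x$ on $P^\perp/P$. This line is isotropic if $j=2$.

If $x$ vanishes on $P^\perp/P$, then the nonzero quadratic form $\beta(xu,u)$ vanishes on the hyperplane $P^\perp$. This happens for at most two lines $P$. They contribute at most $\kappa-3$ parameters for $j=1$, and at most $\kappa-4$ for $j=2$.

For the other $P$, the kernel on $P^\perp/P$ has dimension at most $\kappa-3$. This gives at most $1+(\kappa-4)$ parameters, which settles $j=1$. If $\kappa=5$, this kernel contains only finitely many isotropic lines, which settles $j=2$.

Finally, let $\kappa=4$ and $j=2$. Infinitely many stable isotropic planes would have dense union in the cone $\beta(u,u)=0$. Then $\beta(xu,u)$ would vanish on this cone, so $x$ would be scalar. But $x$ is nonzero and nilpotent. ∎

**Reduction to $e=5$.** Let $e\ge2$. The point $\ell=m$ is admissible, with $A=\mathbb C$ and $\kappa=e-2$. Every subspace of $N_\rho$ is then a submodule, so Proposition 1 gives
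$$\operatorname{par}(C)\ge\lfloor(e-2)^2/4\rfloor .$$
Together with Theorem A, this shows that $\operatorname{par}(C)\le2$ forces $e\le5$ and $k\le5$. Theorem B settles $e\le4$. So assume $e=5$ and $k\le5$.

**If $k(C')\le1$, then $\operatorname{par}(C)\le2$.** Let $\ell$ be admissible. If $\kappa\le3$, then $\operatorname{par}(\ell)\le2$ by Proposition 2. If $\kappa=4$, the same follows from Lemmas 3 and 6.

Let $\kappa=5$. We claim that $\mathfrak mA^0\ne xA^0$. Otherwise, taking annihilators gives
$$\{b\in B:xb\in A\}=\{b\in B:\mathfrak mb\subseteq A\}.$$
The preimage of this set in $\bar R$ is an $R$-module containing $1$. It is stable under multiplication by $f/x$ for every $f\in\mathfrak m$, so it contains $R'$. Thus $A$ contains the direct sum of $\mathbb C$ and the image of $xR'$.

Put $\ell'=\max(\ell-m,0)$. The image of $xR'$ in $B_\ell$ is isomorphic to the image of $R'$ in $B_{\ell'}$, and $|\ell|\le|\ell'|+5$. Hence
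$$\kappa\le5-2-w_0^{C'}(\ell')\le4,$$
a contradiction. This proves the claim.

Choose $f\in\mathfrak m$ with $fA^0\not\subseteq xA^0$. For $\rho$ outside a proper closed subset of $\Omega$, we have $f\rho\notin xA^0$. Since $\rho\notin\mathfrak mA^0$, the elements $\rho$ and $f\rho$ are then independent in $A^0/xA^0$. This space has dimension at most four, so $N_\rho\cong A^0/A\rho$ has at most two Jordan blocks.

For these $\rho$, Lemma 4 gives $\dim Z_\rho\le2$. For all $\rho$, Lemma 6 gives $\dim Z_\rho\le3$. Since $\Omega$ is irreducible, $\dim Z\le\dim\Omega+2$. Proposition 1 gives $\operatorname{par}(\ell)\le2$.

**If $k(C')\ge2$, then $\operatorname{par}(C)\ge3$.** The multiplicities of the points of $C'$ sum to at most five, so at most one of them exceeds two. Hence some local factor $S$ of $R'$ has $k\ge2$.

Apply Section 2 to $S$, with $\ell$ minimal in the coordinatewise order subject to $w_0(\ell)\le-2$. Then $\kappa=2$, and $\ell$ is admissible by (1). By Proposition 2, $X(\ell)$ has infinitely many orbits. Each contains a module $V$ with $A\subseteq V\subseteq A^\perp$ for some $\rho\in\Omega$.

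The modules $A^\perp$, for varying $\rho$, lie in a single orbit, because $B^\times$ acts transitively on nondegenerate functionals. So infinitely many orbits contain a module of the form $A+Ab$. Lifting $b$ gives infinitely many nonisomorphic modules $S+Sb$. Adding the other factors of $R'$ gives infinitely many classes of rank one $R'$-modules with two generators. By (M3), there is a curve $T$ of such modules that meets each orbit in a finite set.

For $L\in T$ we have $\mathfrak mL=xL$ and $\dim L/xL=5$. The preimage $M$ of a general plane in $L/xL$ is an $R$-module with $R'M=L$. These modules form a subset of $X_1$ of dimension $1+6=7$.

An isomorphism class of such modules $M$ involves only finitely many $L$. For fixed $L$, the isomorphisms come from units of $E=\operatorname{End}(L)$. They act on the planes through $(E/xE)^\times/\mathbb C^\times$, which has dimension four. By (M3), $\operatorname{par}(C)\ge7-4=3$.

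**Plane curves.** By Theorem C, a plane curve with $k\le5$ has $e\le5$. If $e=5$, then $k(C')=k-4\le1$. This proves the last assertion of Theorem E. ∎
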